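\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb F}
\numberwithin{equation}{section}
\title{A short proof of the sharp Babai--Goodman--Pyber bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

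\begin{abstract}
Zheng recently showed that $[X:\Rad(X)]\le[X:H]^{b_0}$ whenever $H$ is a
soluble subgroup of a finite group $X$, where
$b_0=1+\log_9(168\cdot24^{1/3})$, that a factor $24^{-1/3}$ can be gained
when $X$ is nonsoluble, and that both constants are optimal. We give a
short proof of the whole theorem. Its main step is to apply the inequality
itself, inductively, to a parabolic subgroup. Only the soluble radical of
the parabolic subgroup then has to be estimated, and in an adjoint group
its order is given by one formula for all Lie types.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

All groups are finite, except for algebraic groups, which are printed in
bold. We denote the soluble radical of $X$ by $\Rad(X)$. By a theorem of
Babai, Goodman and Pyber \cite[Theorem~2.13]{BGP}, its index is at most a
fixed power of the index of any soluble subgroup. The exponent $5$ is a
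consequence of Vdovin's conjecture on five conjugates of a soluble
subgroup, which was verified for primitive groups by Burness
\cite{BurnessPrimitive} and is proved in general in a recent preprint of
Yang, Yang and Zhong \cite{YYZ}. The best exponent was found by Zheng
\cite{Zheng}. Put
\[
\delta=24^{1/3},\qquad r_0=\log_9(168\delta)=2.8141\ldots,\qquad b_0=r_0+1.
\]

\begin{theoremA}[Zheng]
If $H$ is a soluble subgroup of a finite group $X$, then
\[
[X:\Rad(X)]\le[X:H]^{b_0},
\]
and $[X:\Rad(X)]\le\delta^{-1}[X:H]^{b_0}$ if $X$ is nonsoluble. The first
inequality fails in general for every smaller exponent, and the second for
every smaller coefficient.
\end{theoremA}

Our aim is to give a simpler proof. We start from Zheng's reduction to
simple groups, stated for a class of composition factors so that it can be
used inside an induction.

\begin{theoremB}
For $r\ge0$ and a class $\mathcal S$ of nonabelian simple groups, these two
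conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta|B|\le[T:B\cap T]^r$ whenever $T\in\mathcal S$ and
$B\le\Aut(T)$ is soluble.
\item $[X:\Rad(X)]\le[X:H]^{r+1}$ whenever the nonabelian composition
factors of $X$ lie in $\mathcal S$ and $H\le X$ is soluble.
\end{enumerate}
When they hold, the right side in \textup{(ii)} may be divided by $\delta$
for nonsoluble $X$.
\end{theoremB}

The work lies in verifying (i), with $r=r_0$, for groups of Lie type in
characteristic $p$. As in \cite{Zheng}, we ask whether $O_p(B\cap T)$ is
trivial. If it is not, then $B\cap T$ lies in a maximal parabolic subgroup
$P$. At this point Zheng uses an auxiliary theorem on the largest soluble
subgroups of simple groups, which leads to an estimate involving all the
abelian composition factors of $P$. We use Theorem~A itself as the
inductive hypothesis, so that only $\Rad(P)$ remains to be estimated. We
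also work in the adjoint group. This absorbs the diagonal automorphisms and
gives a closed formula for $|\Rad(P)|$. A single lemma
(Lemma~\ref{lem:radical}) then covers linear, unitary, symplectic,
orthogonal and exceptional groups together. Almost all the other cases are
reduced to one linear inequality between exponents
(Lemma~\ref{lem:criterion}). As a result we can dispense with the auxiliary
theorem, Mann's determination of the largest soluble linear groups, the
subgroup analysis of $\PGL_2(q)$, and the tables of Levi factors and
enumeration of parabolic subgroups in \cite{Zheng}.

Several ingredients are Zheng's, and are proved again here: Theorem~B, the
extremal examples, the use of minimum indices, and the three ways of
bounding a subgroup with trivial $p$-core in Sections~\ref{sec:classical}
and~\ref{sec:exceptional}. A comparable inductive passage to an overgroup
modulo its radical appears, for regular orbits, in
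\cite[Proposition~2.1]{YYZ}. Like Zheng, we depend on the classification of
finite simple groups and, for the sporadic groups, on a computer-assisted
theorem of Burness \cite{Burness}. No new machine computation is needed.

Section~\ref{sec:reduction} contains Theorem~B and the sharpness
statements, and Section~\ref{sec:criterion} the numerical criterion.
Section~\ref{sec:small} disposes of the groups that need no induction.
The other groups occupy Sections~\ref{sec:parabolic}--\ref{sec:exceptional},
and the induction is carried out in Section~\ref{sec:end}.

\section{Reduction to simple groups and sharpness}\label{sec:reduction}

We use Dixon's theorem \cite[Theorem~3]{Dixon} that a soluble subgroup of
$\Sym(n)$ has order at most $\delta^{n-1}$. When $n$ is a power of $4$,
equality holds for the iterated wreath product $W_n$ of copies of
$\Sym(4)$.

\begin{proof}[Proof of Theorem~B]
Assume (i). For soluble $X$ there is nothing to prove. Otherwise we factor
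out $\Rad(X)$, which does not increase the index of $H$. The socle of $X$
is then a product $S=T_1\times\dots\times T_k$ of $k\ge1$ members of
$\mathcal S$, and $C_X(S)=1$. Let $K$ be the subgroup of $H$ normalising
every $T_i$, and let $B_i$ be its image in $\Aut(T_i)$. Then $K$ embeds in
$\prod B_i$, and $H\cap S\le\prod(B_i\cap T_i)$. As $[H:K]\le\delta^{k-1}$
by Dixon's theorem,
\[
\delta|H|\le\prod_{i=1}^k\delta|B_i|\le\prod_{i=1}^k[T_i:B_i\cap T_i]^r
\le[S:H\cap S]^r\le[X:H]^r.
\]
Multiplying by $[X:H]$ gives (ii) with the additional factor $\delta$.

Assume (ii), take $T$ and $B$ as in (i), and put $A=TB$ and
$h=[A:B]=[T:B\cap T]$. Let $X=A\wr W_n$ and $H=B\wr W_n$. The normal
subgroup $T^n$ has trivial centraliser in $X$, so $\Rad(X)=1$. Hence (ii)
gives $|A|^n\delta^{n-1}\le h^{n(r+1)}$. Taking $n$th roots and letting
$n\to\infty$, we get $\delta|A|\le h^{r+1}$, which is (i).
\end{proof}

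\begin{proposition}\label{prop:sharp}
Neither the exponent nor the coefficient in Theorem~A can be lowered.
\end{proposition}

\begin{proof}
Let $T=\PSL_2(8)$, and let $B$ be the stabiliser in $\Aut(T)$ of a point of
the projective line. It is soluble of order $168$ and index $9$. We have
$\delta|\Aut(T)|=9^{b_0}$, so the pair $(\Aut(T),B)$ gives equality in the
second inequality of Theorem~A. If the first inequality holds with exponent
$b$, then clearly $b\ge1$, and Theorem~B gives $168\delta\le9^{b-1}$. Thus
$b\ge b_0$.
\end{proof}

\section{A numerical criterion for simple groups}\label{sec:criterion}

From now on $T$ is a nonabelian simple group, $B\le\Aut(T)$ is soluble, and
\[
U=B\cap T,\qquad h=[T:U]=[TB:B].
\]
We have to prove that
\begin{equation}\label{eq:goal}
\delta|B|\le h^{r_0}.
\end{equation}
Since $h|B|=|TB|$, a sufficient condition is
\begin{equation}\label{eq:crude}
\delta|\Aut(T)|\le h^{b_0}.
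\end{equation}
Except for $\PSL_2(8)$, we shall only use the bounds $r_0>14/5$ and
$b_0>19/5$. Note that $12/5<\delta<3<2^{8/5}$. Note also that a soluble
subgroup of a nonsoluble group has index at least $5$, because $\Sym(4)$ is
soluble.

For groups of Lie type we use the standard facts in \cite{GLS3,MT}. The
Tits group is counted separately. Write $T=O^{p'}(G)$ with
$G=\mathbf G^\sigma$, where $\mathbf G$ is a simple algebraic group of
adjoint type in characteristic $p$ and $\sigma$ is a Steinberg
endomorphism. Let $q=p^f$ be the parameter in the name of $T$, let $D$ be
the degree of $|G|$ as a polynomial in $q$, and put
\[
d=[G:T],\qquad e=[\Aut(T):G].
\]
The quotient $G/T$ is abelian, and $|G|<q^D$. Moreover $e\le2f\le q$,
except in the \emph{triality types} $D_4$ and ${}^3D_4$, where
$e\le6f\le3q$.

\begin{lemma}\label{lem:criterion}
Let $T$ be of Lie type and suppose that $h\ge q^m$. Then \eqref{eq:goal}
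holds provided that $19m\ge5D+13$, or $19m\ge5D+21$ in the triality types.
\end{lemma}

\begin{proof}
We have $\delta|\Aut(T)|<3eq^D$ and $3<q^{8/5}$. So
$\delta|\Aut(T)|<q^{D+13/5}$, or $\delta|\Aut(T)|<q^{D+21/5}$ in the
triality types. The hypothesis now gives \eqref{eq:crude}.
\end{proof}

\section{Alternating, sporadic and small Lie-type groups}\label{sec:small}

The least index $\mu(T)$ of a proper subgroup of $T$ is listed for groups
of Lie type in \cite[Table~4]{GMPS}. Facts about individual groups are
taken from \cite{ATLAS}.

\begin{proposition}\label{prop:table}
Inequality \eqref{eq:goal} holds for $\PSL_3(3)$ and for the following
groups.
\[
\begin{array}{c|r|r@{\qquad\qquad}c|r|r}
T&|\Aut(T)|&h_0&T&|\Aut(T)|&h_0\\\hline
A_5&120&5&\PSL_2(11)&1320&11\\
A_6&1440&10&\PSL_2(16)&16320&17\\
A_7&5040&35&\PSU_3(5)&756000&50\\
A_8&40320&35&\PSp_4(4)&3916800&85\\
\PSL_2(7)&336&7&G_2(4)&503193600&416\\
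\PSL_2(8)&1512&9&{}^2F_4(2)'&35942400&1600
\end{array}
\]
\end{proposition}

\begin{proof}
In each case $h\ge h_0$. Indeed, $h_0=\mu(T)$ except for $A_6$, $A_7$ and
$A_8$. In these three groups every maximal subgroup of index less than
$h_0$ is nonsoluble, so $h\ge\min\{h_0,5\mu(T)\}=h_0$. For $\PSL_2(8)$ we
have $\delta|\Aut(T)|=h_0^{b_0}$. In the other cases
$\delta|\Aut(T)|<h_0^{19/5}$, the closest being
$16320\,\delta<47100<17^{19/5}$. Thus \eqref{eq:crude} holds.

Let $T=\PSL_3(3)$, so that $|T|=2^4\cdot3^3\cdot13$ and $\mu(T)=13$. If
$h>13$, then $h\ge16$ and $\delta|\Aut(T)|=11232\,\delta<16^{19/5}$. If
$h=13$, then $U$ is the stabiliser of a point or a line. Outer
automorphisms interchange these two classes, so $B=U$ and
$\delta|B|=432\,\delta<13^{14/5}$.
\end{proof}

\begin{proposition}\label{prop:alt}
Inequality \eqref{eq:goal} holds if $T$ is sporadic or $T=A_n$ with
$n\ge9$.
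\end{proposition}

\begin{proof}
In an almost simple group with sporadic socle, every soluble subgroup has
three conjugates with trivial intersection \cite[Theorem~1]{Burness}.
Hence $|TB|\le h^3$, that is, $|B|\le h^2$. Also
$\delta<5^{4/5}\le h^{4/5}$.

For $T=A_n$, Dixon's theorem gives $\delta|B|\le\delta^n$ and
$h\ge h_n:=n!/(2\delta^{n-1})$. Now $h_9>37$ and
$\delta^9=13824<37^{14/5}$, while $h_{n+1}/h_n=(n+1)/\delta>\delta$. So
$\delta^n<h_n^{14/5}$ for all $n\ge9$.
\end{proof}

\begin{proposition}\label{prop:minindex}
Inequality \eqref{eq:goal} holds for all simple groups $\PSL_2(q)$,
$\PSp_4(q)$, $\PSU_3(q)$, $\PSU_5(q)$, $G_2(q)$, $F_4(q)$, ${}^3D_4(q)$,
${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$.
\end{proposition}

\begin{proof}
We may exclude the groups in Proposition~\ref{prop:table}. For $\PSL_2(q)$
this leaves $q\ge13$ with $q\ne16$. Then $h\ge q+1$ and $3f\le q^{4/5}$, so
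$\delta|\Aut(T)|<3fq^3<h^{19/5}$.

For $\PSp_4(q)$ we have $h\ge q^3$. Either $q$ is odd and $e=f$, or $q\ge8$
is even and $e=2f$. In both cases $3e\le q^{7/5}$, so
$\delta|\Aut(T)|<3eq^{10}\le h^{19/5}$.

In the other families $\mu(T)\ge q^m$ with $m$ as below, and
Lemma~\ref{lem:criterion} applies.
\[
\begin{array}{c|cccccccc}
T&\PSU_3&\PSU_5&G_2&F_4&{}^3D_4&{}^2B_2&{}^2G_2&{}^2F_4\\\hline
D&8&24&14&52&28&5&7&26\\
m&3&7&5&15&9&2&3&10
\end{array}\qedhere
\]
\end{proof}

\section{Groups of Lie type: the parabolic case}\label{sec:parabolic}

Recall that $\PSL_3(2)\cong\PSL_2(7)$, $\PSL_4(2)\cong A_8$ and
$\PSU_4(2)\cong\PSp_4(3)$. By the classification, the simple groups not yet
treated are
\begin{equation}\label{eq:list}
\begin{gathered}
\PSL_3(q)\ (q\ge4),\qquad \PSL_4(q),\ \PSU_4(q)\ (q\ge3),\qquad
\PSL_n(q)\ (n\ge5),\\
\PSU_n(q),\ \PSp_n(q)\ (n\ge6),\qquad
\PO_n^\varepsilon(q)\ (n\ge7,\ q\text{ odd if }n\text{ is odd}),\\
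E_6(q),\qquad {}^2E_6(q),\qquad E_7(q),\qquad E_8(q).
\end{gathered}
\end{equation}
In this section and the next two, $T$ is one of these groups. The order
formula has the form $|G|=q^D\prod_i(1\pm q^{-d_i})$. The degrees
$d_i\ge2$ are distinct, except that in type $D_l$ with $l$ even the degree
$l$ is repeated and the degree $3$ is absent. Therefore
\begin{equation}\label{eq:order}
|G|>q^D\Bigl(1-\sum_{j\ge2}q^{-j}\Bigr)=q^D\Bigl(1-\frac1{q(q-1)}\Bigr).
\end{equation}

\begin{lemma}\label{lem:radical}
Every maximal parabolic subgroup $P$ of $G$ satisfies
$\delta e\,|\Rad(P)|\le[G:P]^{14/5}$.
\end{lemma}

\begin{proof}
The subgroup $P$ is obtained by deleting a $\sigma$-orbit of $j\in\{1,2\}$
nodes from the Dynkin diagram. Its unipotent radical has order $q^u$, where
$u$ is the number of positive roots involving a deleted node. An opposite
unipotent radical meets $P$ trivially, so $[G:P]\ge q^u$.

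Let $\mathbf L^\sigma$ be a Levi complement in $P$. Since $\mathbf G$ is
adjoint, the simple roots are a basis for the character group of a maximal
torus. Hence $Z(\mathbf L)$ is a torus with $|Z(\mathbf L)^\sigma|=q^j-1$,
and $\mathbf L/Z(\mathbf L)$ is a direct product of simple adjoint groups.
By the Lang--Steinberg theorem, $\mathbf L^\sigma/Z(\mathbf L)^\sigma$ is a
direct product of finite groups of adjoint type, one for each
$\sigma$-orbit of components of the remaining diagram. Each factor is
almost simple or is one of the soluble groups $\PGL_2(2)$, $\PGL_2(3)$ and
$\PGU_3(2)$, of orders $6$, $24$ and $216$. If $s$ is the product of the
orders of the soluble factors, then
\[
|\Rad(P)|=q^u(q^j-1)s.
\]
It is therefore enough to show that
\begin{equation}\label{eq:levi}
\delta e(q^j-1)s\le q^{9u/5}.
\end{equation}

We first deal with two special cases. If $T=\PSL_3(q)$, then $q\ge4$, $s=1$
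and $u=2$, and \eqref{eq:levi} follows from $\delta e(q-1)<3q^2<q^3$. If
$T=\PSL_4(3)$ and the middle node is deleted, then $e=2$, $|P|=93312$ and
$[G:P]=130$, and the lemma holds because $2\delta\cdot93312<130^{14/5}$.

In all other cases, let $k$ be the number of soluble factors, with
$\PGU_3(2)$ counted three times. Then $s\le q^{3k}$, and we claim that
$u\ge2k+3$. We always have $u\ge3$. The values $u\le4$ occur only in
$\PSL_4(q)$, at an end node of $\PSL_5(q)$ and at the middle node of
$\PSU_4(q)$, and there $k=0$. This proves the claim for $k\le1$. The Dynkin
diagrams show that $k\ge2$ occurs only at the middle node of $B_3$ or $C_3$
($k=2$, $u=7$), at the branch node of $D_l$ ($k\le3$, $u\ge9$), and for a
factor $\PGU_3(2)$ in $\PSU_n(2)$ with $n\ge7$ ($k=3$, $u\ge16$). The claim
follows.

Finally $e(q^j-1)<q^3$, since $e\le q$ if $j=2$ and $e\le3q$ if $j=1$.
Hence
\[
\delta e(q^j-1)s<q^{8/5+3+3k}\le q^{9(2k+3)/5}\le q^{9u/5}.\qedhere
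\]
\end{proof}

\begin{proposition}\label{prop:parabolic}
Suppose that \eqref{eq:goal} holds for all nonabelian simple groups of
order less than $|T|$ and all soluble subgroups of their automorphism
groups. If $O_p(U)\ne1$, then \eqref{eq:goal} holds for $T$ and $B$.
\end{proposition}

\begin{proof}
Let $H=B\cap G$, so that $|B|\le e|H|$ and $h=[TH:H]$. By the Borel--Tits
theorem \cite[Theorem~3.1.3]{GLS3}, the normaliser in $G$ of a nontrivial
$p$-subgroup lies in a proper parabolic subgroup. As $H$ normalises
$O_p(U)$, it lies in a maximal parabolic subgroup $P$ of $G$.

Put $Y=P\cap TH$. Since $G=TP$, we have $h=[G:P][Y:H]$. Since $G/T$ is
abelian, $Y$ is normal in $P$, and so $\Rad(Y)\le\Rad(P)$. The nonabelian
composition factors of $Y$ are those of $P\cap T$, so they are smaller than
$T$. Theorem~B therefore gives $[Y:\Rad(Y)]\le[Y:H]^{b_0}$, that is,
$|H|\le|\Rad(Y)|\,[Y:H]^{r_0}$. By Lemma~\ref{lem:radical},
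\[
\delta|B|\le\delta e\,|\Rad(P)|\,[Y:H]^{r_0}
\le[G:P]^{r_0}[Y:H]^{r_0}=h^{r_0}.\qedhere
\]
\end{proof}

\section{Classical groups}\label{sec:classical}

It remains to treat the case $O_p(U)=1$. We need two theorems about a
soluble completely reducible subgroup $A$ of $\GL(V)$, where $V$ has
dimension $n\ge1$ over a finite field.

\begin{theorem}[P\'alfy {\cite{Palfy}}, Wolf {\cite[Theorem~3.1]{Wolf}}]
\label{thm:pw}
We have $\delta|A|\le|V|^{9/4}$.
\end{theorem}

\begin{theorem}[Dixon \cite{DixonNormal}]\label{thm:dixon}
For each prime $t$, the $t$-part of $[A:O_t(A)]$ is at most $t^\lambda$.
Here $\lambda=\lfloor4n/3\rfloor-1$ if $t=2$,
$\lambda=\sum_{i\ge0}\lfloor n/((t-1)t^i)\rfloor$ if $t$ is a Fermat prime,
and $\lambda=\sum_{i\ge1}\lfloor n/t^i\rfloor$ otherwise. In particular,
$A$ has a normal Sylow $t$-subgroup if $t>n+1$.
\end{theorem}

Let $T\le\PGL(V)$ be classical, with natural module $V=K^n$, where
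$K=\F_{q^2}$ for unitary groups and $K=\F_q$ otherwise. Suppose that
$O_p(U)=1$, and let $\widehat U$ be the full preimage of $U$ in $\GL(V)$.
It is soluble of order $(|K|-1)|U|$, and $O_p(\widehat U)=1$. The kernel of
its action on the direct sum of the composition factors of $V$ is a normal
$p$-subgroup, hence trivial. Thus $\widehat U$ is isomorphic to a
completely reducible subgroup of $\GL(V)$, and both theorems apply to it.

\begin{proposition}\label{prop:classical}
If $T$ is a classical group in \eqref{eq:list} and $O_p(U)=1$, then
\eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
\noindent\emph{Case 1. $T$ is not $\PSL_3(q)$, $\PSU_4(q)$, $\PSU_6(q)$ or
$\Omega_7(q)$.}
We have $d\le|K|-1$ if $q\ne3$, and $d\le2(|K|-1)$ if $q=3$. So
\eqref{eq:order} and $\delta>12/5$ give $\delta(|K|-1)|T|>q^D$. Write
$|V|=q^\nu$. By Theorem~\ref{thm:pw},
\[
h\ge\delta(|K|-1)|T|\,q^{-9\nu/4}>q^{D-9\nu/4}.
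\]
Lemma~\ref{lem:criterion} applies, even in the triality types, once
$56D-171\nu\ge84$. For $\PSL_4$, $\PSU_7$, $\PSp_6$ and $\PO_8^\pm$ the
pairs $(D,\nu)$ are $(15,4)$, $(48,14)$, $(21,6)$ and $(28,8)$, so
$56D-171\nu$ equals $156$, $294$, $150$ and $200$. In each family this
quadratic function of $n$ increases from there on.

\smallskip
\noindent\emph{Case 2. $T$ is one of the four excluded groups.}
By Zsigmondy's theorem \cite{Zsigmondy}, if $i\ge3$ and $(q,i)\ne(2,6)$,
then $q$ has order $i$ modulo some prime $t$, and so $t\equiv1\pmod i$.
Choose such a prime for the value of $i$ in the table. For $\Omega_7(q)$
the values $i=3$ and $i=6$ give distinct primes, and we take the larger.
\[
\begin{array}{c|c|c|c|c|c|c|c}
T&i&t\ge&C&|T|_p&a&m&D\\\hline
\PSL_3(q)&3&7&q^2+q+1&q^3&8&14/5&8\\
\PSU_4(q)&6&7&q^3+1&q^6&16&5&15\\
\PSU_6(q)&10&11&q^5+1&q^{15}&128&11&35\\
\Omega_7(q)&3\text{ or }6&13&q^3\pm1&q^9&81&7&21
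\end{array}
\]
In each row $t>n+1$ and $t$ divides $|T|$. An element of order $t$ in $T$
has a unique lift of order $t$ in $\GL(V)$. This lift has $n$ distinct
eigenvalues, and the centraliser of the element in $G$ is a cyclic torus of
order $C$. Theorem~\ref{thm:dixon} with the prime $p$ gives $|U|_p\le a$.
Each row satisfies $19m\ge5D+13$, so it suffices to prove that $h\ge q^m$.

If $t$ does not divide $|U|$, then $h\ge t|T|_p/a\ge q^m$. If $t$ divides
$|U|$, then $U$ has a normal Sylow $t$-subgroup by
Theorem~\ref{thm:dixon}. This subgroup centralises an element $x$ of order
$t$ in its centre, so it is cyclic and $U$ normalises $\langle x\rangle$.
The automorphism of $\langle x\rangle$ induced by an element of $U$
permutes the eigenvalues of the lift of $x$, and is determined by its
effect on one nontrivial eigenvalue. Hence $|U|\le nC$. The order formulas
give $nC<|T|_{p'}$, so $h>|T|_p\ge q^m$.
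\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

\begin{proposition}\label{prop:exceptional}
If $T$ is $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$ and $O_p(U)=1$, then
\eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Let $F$ be the Fitting subgroup of $U$. By Gasch\"utz's theorem
\cite[III.4.2, III.4.5]{Huppert}, $U/F$ acts faithfully and completely
reducibly on the abelian group $F/\Phi(U)$. Applying Theorem~\ref{thm:pw}
to each primary component gives $|U|\le|F|^{13/4}$.

The group $F$ is nilpotent of order prime to $p$. By a theorem of Springer
and Steinberg \cite[II.5.16]{SS}, such a subgroup of $G$ normalises a
$\sigma$-stable maximal torus of $\mathbf G$. This torus has at most
$(q+1)^l$ fixed points under $\sigma$, where $l=6,7,8$ is the rank. Hence
$|F|\le w(q+1)^l$, where $w$ is the order of a nilpotent $p'$-subgroup of
the Weyl group $W$. We claim that $|F|<q^c$, with $c$ as follows.
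\[
\begin{array}{c|l|c|c|c}
T&|W|&c&D&m=D-3-13c/4\\\hline
E_6(q),\ {}^2E_6(q)&2^7\cdot3^4\cdot5&16&78&23\\
E_7(q)&2^{10}\cdot3^4\cdot5\cdot7&28&133&39\\
E_8(q)&2^{14}\cdot3^5\cdot5^2\cdot7&44&248&102
\end{array}
\]
For $q\ge4$ it is enough to observe that $5^l|W|<4^c$. For $q=2,3$ we have
$(q+1)^l|W|_{p'}<q^c$, except when $(l,q)=(6,2)$. In that case $w\le81$,
because $W\cong\PSU_4(2).2$ has no element of order $15$ \cite{ATLAS}, and
$81\cdot3^6<2^{16}$. This proves the claim.

Since $d\le3$, inequality \eqref{eq:order} gives $|T|>q^D/6>q^{D-3}$. So
$h>q^m$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~A]
We prove \eqref{eq:goal}, for all soluble $B\le\Aut(T)$, by induction on
$|T|$. By Section~\ref{sec:small} we may assume that $T$ appears in
\eqref{eq:list}. If $O_p(U)\ne1$, the inductive hypothesis allows us to
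apply Proposition~\ref{prop:parabolic}. If $O_p(U)=1$, we apply
Proposition~\ref{prop:classical} or~\ref{prop:exceptional}. Thus condition
(i) of Theorem~B holds with $r=r_0$ for the class of all nonabelian simple
groups. Theorem~B now yields both inequalities, and
Proposition~\ref{prop:sharp} shows that the constants are optimal.
\end{proof}

\end{document}
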